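\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bo}{{\mathfrak b}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\AutH}{\operatorname{Aut}_{\rm Hopf}}
\newcommand{\Autdiag}{\operatorname{Autdiagr}}
\newcommand{\uD}{\underline{\Delta}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}

\begin{document}

\title[On the Hopf automorphisms of $U_q^+(\g)$ and $U_q(\bo^+)$]
{On the Hopf algebra automorphisms of $U_q^+(\g)$ and $U_q(\bo^+)$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional simple Lie algebra of rank $n$.
Andruskiewitsch and Dumas proved that the braided Hopf algebra
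$U_q^+(\g)$ and the Hopf algebra $U_q(\bo^+)$ both have automorphism
group $(\ku^\times)^n\rtimes\Autdiag(\g)$. We derive this directly
from the defining formulas and the grading by the root lattice. The
proof requires no description of the primitive, skew-primitive or
group-like elements. It is valid over any field, for any $q$ that is
not a root of unity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a finite dimensional complex simple Lie algebra of rank
$n$, and let $\Autdiag(\g)$ be the symmetry group of its Dynkin
diagram. The positive part $U_q^+(\g)$ of the quantum enveloping
algebra is a braided Hopf algebra, and the Borel part $U_q(\bo^+)$ is
a Hopf algebra. Both admit two evident kinds of automorphisms, which
rescale the generators $E_i$ or relabel the generators by a symmetry
of the diagram. Andruskiewitsch and Dumas \cite[Theorem 1.8]{AD} showed
that these generate all Hopf algebra automorphisms:
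$$
\AutH U_q^+(\g)\simeq(\ku^\times)^n\rtimes\Autdiag(\g)
\simeq\AutH U_q(\bo^+),
$$
when the ground field $\ku$ has characteristic $0$ and $q$ is
transcendental over $\mathbb Q$.

\medbreak
Their proof rests on the theorem of Lusztig \cite{L} and Rosso
\cite{Ro} that $U_q^+(\g)$ is a Nichols algebra, in other words that
its only primitive elements are the linear combinations of the $E_i$.
For $U_q(\bo^+)$ they also use the coradical filtration of a
bosonization and the isotypic components of the adjoint action. Two
other routes are known, each through a classification of all
\emph{algebra} automorphisms. Fleury \cite{Fl} had obtained the second
isomorphism in this way, for an augmented form of $U_q(\bo^+)$. In rank
at least two, the first isomorphism follows from Yakimov's proof
\cite{Y} of the Andruskiewitsch--Dumas conjecture, which depends on a
rigidity theorem for quantum tori. The corresponding results for the
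whole of $U_q(\g)$ are due to Twietmeyer \cite{Tw} and to Chin and
Musson \cite{CM}.

\medbreak
The proof given here needs none of these results. Instead of
determining all primitive or skew-primitive elements, we show only that
the images of the $E_i$ are \emph{homogeneous} elements of $U_q^+(\g)$
for the grading by the root lattice. For $U_q^+(\g)$, the braiding
forces any two degrees occurring in such an image to be at distance
zero. For $U_q(\bo^+)$, homogeneity is read off from the projection
onto the commutative subalgebra generated by the $K_i^{\pm1}$. A
counting argument finishes both cases.

\medbreak
The individual devices have precedents. Our comparison of coefficients
in the braiding is that of \cite[Lemma 1.2]{AD}, carried out on the
whole algebra rather than on the span of the generators. The recovery
of $U_q^+(\g)$ and of its grading from the projection is an instance of
Radford's construction \cite{Ra}, and the projection also appears in
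\cite[Lemma 1.6]{AD}. The counting argument is related to Fleury's use
of the fact that an integer matrix is a permutation matrix if it and
its inverse have entries in $\N$; see \cite[Lemma 2.2]{Fl}, as recalled
in \cite[\S 2]{Ta}.

\medbreak
Section 1 fixes the definitions and describes the evident
automorphisms. Section 2 proves that there are no others.

\subsection*{Convention}
Throughout, $\ku$ is an arbitrary field, $q\in\ku^\times$ is not a root
of unity, and $0\in\N$. Statements of \cite{AD} are numbered as in the
arXiv version.

\section{The algebras and their standard automorphisms}

The structures recalled in this section are those of \cite[\S 1.3]{AD}.
For their existence over any field, see \cite[Chapter 4]{J} and
\cite{Ra}.

\subsection{Definitions}

\subsubsection{Notations}
Let $(a_{ij})_{1\le i,j\le n}$ be the Cartan matrix of $\g$, and let
$d_1,\dots,d_n$ be the coprime positive integers with
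$d_ia_{ij}=d_ja_{ji}$. Write $\alpha_1,\dots,\alpha_n$ for the simple
roots, $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\sum_i\N\alpha_i$. The
symmetric bilinear form on $Q$ given by $(\alpha_i,\alpha_j)=d_ia_{ij}$
is positive definite, and
$$
\Autdiag(\g)=\{\sigma\in\mathbb S_n :
(\alpha_{\sigma(i)},\alpha_{\sigma(j)})=(\alpha_i,\alpha_j)
\text{ for all } i,j\}.
$$

\subsubsection{The braided Hopf algebra $U^+$}
The algebra $U^+=U_q^+(\g)$ has generators $E_1,\dots,E_n$ and
relations
$$
\sum_{\nu=0}^{1-a_{ij}}(-1)^\nu
\begin{bmatrix}1-a_{ij}\\ \nu\end{bmatrix}_{q^{d_i}}
E_i^{1-a_{ij}-\nu}E_jE_i^{\nu}=0,\qquad i\ne j.
$$
These relations are homogeneous for $\deg E_i=\alpha_i$ and involve
only words of length at least two. Hence
$U^+=\bigoplus_{\beta\in Q_+}U^+_\beta$, with
$U^+_{\alpha_i}=\ku E_i\neq0$. The braiding of $U^+$ is
\begin{equation}\label{braiding}
c(u\otimes v)=q^{(\beta,\gamma)}\,v\otimes u,
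\qquad u\in U^+_\beta,\ v\in U^+_\gamma .
\end{equation}
Give $U^+\otimes U^+$ the twisted product
$(a\otimes u)(v\otimes b)=q^{(\beta,\gamma)}av\otimes ub$, for $u,v$ as
in \eqref{braiding}. The coproduct is the algebra map
$\uD:U^+\to U^+\otimes U^+$ with $\uD(E_i)=E_i\otimes1+1\otimes E_i$.
As in \cite{AD}, the group $\AutH U^+$ consists of the linear
bijections that preserve the product, the coproduct and the braiding.

\subsubsection{The Hopf algebra $B$}
Let $H=\ku[K_1^{\pm1},\dots,K_n^{\pm1}]$, with basis
$K_\mu=\prod_iK_i^{m_i}$ for $\mu=\sum_im_i\alpha_i\in Q$. The algebra
$B=U_q(\bo^+)$ is generated by $U^+$ and $H$, subject to
\begin{equation}\label{conj}
K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j .
\end{equation}
This is a presentation of a skew group algebra of $Q$ over $U^+$, so
every element of $B$ is uniquely a finite sum $\sum_\mu u_\mu K_\mu$
with $u_\mu\in U^+$. The coproduct of $B$ is given by
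\begin{equation}\label{coprod}
\Delta(K_i)=K_i\otimes K_i,\qquad
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i .
\end{equation}
Let $\pi:B\to H$ be the algebra map with $\pi(E_i)=0$ and
$\pi(K_i)=K_i$. For $u\in U^+_\beta$ and $\mu\in Q$ we have
\begin{equation}\label{coact}
(\id\otimes\pi)\Delta(uK_\mu)=uK_\mu\otimes K_\mu,\qquad
(\pi\otimes\id)\Delta(u)=K_\beta\otimes u .
\end{equation}
Indeed, these formulas hold on generators by \eqref{coprod}, and both
maps are multiplicative.

\subsection{Standard automorphisms}\label{standard}
For $\lambda\in(\ku^\times)^n$ and $\sigma\in\Autdiag(\g)$, the
substitution
$$
\theta_{\lambda,\sigma}:\quad E_i\mapsto\lambda_iE_{\sigma(i)},\qquad
K_i\mapsto K_{\sigma(i)}
$$
permutes the defining relations up to nonzero scalars. It therefore
defines algebra automorphisms of $U^+$ and of $B$, which we call
\emph{standard}. They permute the spaces $U^+_\beta$ according to an
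isometry of $Q$, so they preserve $c$. They preserve $\uD$ and $\Delta$
because they do so on generators. Thus they are Hopf algebra
automorphisms. The pair $(\lambda,\sigma)$ is determined by the images
of the $E_i$, and
$$
\theta_{\lambda,\sigma}\theta_{\lambda',\sigma'}(E_i)
=\lambda_{\sigma'(i)}\lambda'_i\,E_{\sigma\sigma'(i)} .
$$
So, on either algebra, the standard automorphisms form a group
isomorphic to $(\ku^\times)^n\rtimes\Autdiag(\g)$.

\section{Hopf algebra automorphisms}

\subsection{Homogeneous generators of $U^+$}

\begin{lemma}\label{count}
If $n$ nonzero homogeneous elements $x_1,\dots,x_n$ generate the
algebra $U^+$, then $x_i=\lambda_iE_{\sigma(i)}$ for all $i$, for some
$\lambda\in(\ku^\times)^n$ and $\sigma\in\mathbb S_n$.
\end{lemma}

\begin{proof}
Fix $j$. Since $U^+_{\alpha_j}\ne0$, some monomial in the $x_i$ has
degree $\alpha_j$. As $\alpha_j$ is not a sum of two nonzero elements
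of $Q_+$, one of the $x_i$ has degree $\alpha_j$. All $n$ simple roots
thus occur among the $n$ degrees $\deg x_i$. Hence
$\deg x_i=\alpha_{\sigma(i)}$ for a permutation $\sigma$, and
$x_i\in\ku^\times E_{\sigma(i)}$.
\end{proof}

\subsection{Automorphisms of $U_q^+(\g)$ and $U_q(\bo^+)$}

\begin{theo}\label{main}
Every braided Hopf algebra automorphism of $U_q^+(\g)$ and every Hopf
algebra automorphism of $U_q(\bo^+)$ is standard. Consequently
$$
\AutH U_q^+(\g)\simeq(\ku^\times)^n\rtimes\Autdiag(\g)
\simeq\AutH U_q(\bo^+).
$$
\end{theo}

\begin{proof}
By \ref{standard}, only the first sentence needs proof.

\medbreak
\emph{Step 1: the case of $U^+$.} Let $\phi\in\AutH U^+$ and
$x_i=\phi(E_i)$. Since $\phi\otimes\phi$ commutes with $c$,
\begin{equation}\label{cx}
c(x_i\otimes x_j)=q^{(\alpha_i,\alpha_j)}\,x_j\otimes x_i
\qquad\text{for all } i,j.
\end{equation}
Fix $i$ and write $x_i=\sum_{\beta\in S}u_\beta$ with
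$0\ne u_\beta\in U^+_\beta$. Take $j=i$ in \eqref{cx} and compare the
components in $U^+_\gamma\otimes U^+_\beta$. This gives
$q^{(\beta,\gamma)}=q^{2d_i}$, hence $(\beta,\gamma)=2d_i$, for all
$\beta,\gamma\in S$, equal or not. It follows that
$$
(\beta-\gamma,\beta-\gamma)=2d_i-4d_i+2d_i=0 ,
$$
so $\beta=\gamma$. Thus each $x_i$ is homogeneous, and
$x_i=\lambda_iE_{\sigma(i)}$ by Lemma \ref{count}. Now \eqref{cx} says
that $(\alpha_{\sigma(i)},\alpha_{\sigma(j)})=(\alpha_i,\alpha_j)$, so
$\phi$ is standard.

\medbreak
\emph{Step 2: the case of $B$.} Let $\phi\in\AutH B$, $x_i=\phi(E_i)$
and $g_i=\phi(K_i)$. By \eqref{conj} and \eqref{coprod},
\begin{equation}\label{gx}
g_ix_jg_i^{-1}=q^{(\alpha_i,\alpha_j)}x_j,\qquad
\Delta(x_i)=x_i\otimes1+g_i\otimes x_i .
\end{equation}
As $H$ is commutative, the first relation gives
$\pi(x_i)=q^{2d_i}\pi(x_i)$, so $\pi(x_i)=0$. The second then gives
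$$
(\id\otimes\pi)\Delta(x_i)=x_i\otimes1,\qquad
(\pi\otimes\id)\Delta(x_i)=\pi(g_i)\otimes x_i .
$$
Compare these equalities with \eqref{coact}. The first shows that
$x_i\in U^+$. Writing $x_i=\sum_{\beta\in S}u_\beta$ as before, the
second becomes
$\sum_{\beta\in S}(K_\beta-\pi(g_i))\otimes u_\beta=0$. So
$K_\beta=\pi(g_i)$ for every $\beta\in S$, and $x_i$ is homogeneous.

We have shown that $\phi(U^+)\subseteq U^+$, and the same holds for
$\phi^{-1}$. Hence the $x_i$ generate $U^+$, and
$x_i=\lambda_iE_{\sigma(i)}$ by Lemma \ref{count}. The second relation
in \eqref{gx} now yields $g_i=K_{\sigma(i)}$, and the first then yields
$(\alpha_{\sigma(i)},\alpha_{\sigma(j)})=(\alpha_i,\alpha_j)$. So
$\phi$ is standard.
\end{proof}

\begin{obs}
Step 1 does not use the coproduct, so every algebra automorphism of
$U^+$ that preserves the braiding is standard. One may instead keep the
coproduct and drop the braiding. If $\phi$ is an algebra and coalgebra
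automorphism of $U^+$, then the $x_i=\phi(E_i)$ are primitive, and
$$
\uD(x_ix_j)=x_ix_j\otimes1+x_i\otimes x_j+c(x_i\otimes x_j)
+1\otimes x_ix_j .
$$
Equating this with $(\phi\otimes\phi)\uD(E_iE_j)$ gives \eqref{cx},
which is all that Step 1 requires. This computation takes the place of
Schauenburg's formula for the braiding \cite{Sb}, used for the same
purpose in \cite[Lemma 1.3]{AD}.
\end{obs}

\begin{obs}
Step 2 is independent of Step 1 and does not use that the form is
positive definite. It applies unchanged to the Hopf algebra $B$ defined
by the same presentation from any symmetrizable generalized Cartan
matrix, with $\Autdiag(\g)$ replaced by the group of permutations
preserving the matrix $(d_ia_{ij})$.
\end{obs}

\end{document}
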